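# Well-quasi-ordering embedded graphs on every compact surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunel and Maria proved that plane graphs are well-quasi-ordered by embedded minors. We prove this for every compact surface, orientable or not, with roots on the boundary, directed and co-oriented edges, and labels from a well-quasi-order. For closed surfaces we determine exactly how far the permitted homeomorphisms can be restricted. We also prove that all plane graphs are well-quasi-ordered by embedded immersion, which was known only for bounded carving-width.

## 1. Introduction

A sequence in a quasi-order is *bad* if there are no $i<j$ with $x_i\le x_j$. A *well-quasi-order* (wqo) has no infinite bad sequence. We use freely that finite unions and products of wqos are wqos, and that every infinite sequence in a wqo has an infinite nondecreasing subsequence.

### Previous results

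Robertson and Seymour proved that minors well-quasi-order the graphs embeddable in a fixed surface [RS8], and then all graphs, even with labels [RS20, RS23]. These relations forget the embedding. So does the strong immersion relation in the theorem of Cavallaro, Kawarabayashi and Kreutzer on Eulerian digraphs embeddable in a fixed surface [CKK].

For relations that preserve the embedding, the best results I know are those of Lunel and Maria [LM]:

* plane graphs are wqo by embedded minors;
* plane graphs of bounded carving-width are wqo by embedded immersion.

The first statement was claimed earlier in [MMS], with a gap identified in [LM].

### New results

Everything is piecewise linear. Let $\Sigma$ be a compact connected surface and let $Z\subset\partial\Sigma$ be finite. A *drawing* in $(\Sigma,Z)$ is a finite embedded graph that meets $\partial\Sigma$ exactly in $Z$. The points of $Z$ are vertices, called *roots*. Loops, parallel edges, disconnected graphs and non-cellular embeddings are allowed.

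A *frame* of an edge is a direction together with a choice of one of its two local sides, the *marked side*. In a *$Q$-drawing*, every edge has a frame and a label in the quasi-order $Q$.

Write $H\le G$ if $H$ is obtained from $G$ by the following operations:

* deleting edges and isolated non-root vertices;
* contracting, within a thin disc, a non-loop edge with at most one root end (roots stay in place);
* lowering labels;
* applying a homeomorphism of $\Sigma$ that fixes $\partial\Sigma$ pointwise.

Surviving edges keep their frames.

**Theorem 1.** For every $(\Sigma,Z)$ and every wqo $Q$, the $Q$-drawings in $(\Sigma,Z)$ are wqo by $\le$.

Vertices may be labelled too: encode each vertex label on a pendant edge. The label of a vertex of $H$ is then at most the label of some vertex contracted into it.

The main theorem of [LM] is the unlabelled case of a disc without roots, since homeomorphisms fixing the boundary of a disc are isotopic to the identity.

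For closed $\Sigma$ and a subgroup $\Gamma$ of its full mapping class group, let $\le_\Gamma$ be the relation that permits only homeomorphisms with class in $\Gamma$.

**Corollary 2.** Drawings in a closed surface are wqo by $\le_\Gamma$ if and only if $\Gamma$ has finite index.

Moffatt conjectured that ribbon graphs are wqo by ribbon graph minors, where loops may also be contracted [Mof]; see [De] for recent work. We obtain the following case.

**Corollary 3.** For every $g$, the ribbon graphs having a partial dual whose components all have Euler genus at most $g$ are wqo by ribbon graph minors.

A *lift* at a vertex $v$ takes two edge-ends that are consecutive around $v$ and belong to different edges, detaches them from $v$, and joins them. Loops may take part in lifts. Write $H\trianglelefteq G$, and call $H$ an *embedded immersion* of $G$, if $H$ is obtained from $G$ by lifts, deletions and isotopy. Thus the edges of $H$ correspond to non-crossing trails of $G$.

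**Theorem 4.** All graphs embedded in $\mathbb R^2$ are wqo by embedded immersion.

I do not settle Moffatt's full conjecture, or the analogue of Theorem 4 in positive genus.

### Method

We reduce Theorem 1 to graphs with a unique embedding, storing the rest of the drawing in edge labels, and then apply [RS23]. To put the stored pieces back, we must control the sides of the edges. On a non-orientable surface an abstract minor gives no such control. We obtain it from a threefold thickening and a rerouting lemma. The same lemma, combined with Gomory–Hu trees, gives Theorem 4. No result of [LM] is used.

## 2. Tools

The relation $H\le G$ holds exactly when there is a *model* of $H$ in $G$. A model consists of:

* disjoint trees $B_v\subset G$, one for each $v\in V(H)$;
* distinct edges $\eta(e)$ outside these trees, one for each $e\in E(H)$, with label at least that of $e$;
* a continuous map $\pi:\Sigma\to\Sigma$ fixing $\partial\Sigma$, with $\pi^{-1}(v)=B_v$, which maps $\Sigma\setminus\bigcup B_v$ homeomorphically onto $\Sigma\setminus V(H)$ and takes $\eta(e)$ to $e$ with its frame.

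A cycle of $H$ is *represented* by the cycle of $G$ formed from the images of its edges and paths in the trees.

The *face-width* of a drawing in a closed surface is the least number of points in which it meets a noncontractible simple closed curve. The minimum is attained by a curve meeting the drawing only in vertices. On the sphere the face-width is infinite. A null-homotopic simple closed curve bounds a disc, which is unique unless the surface is a sphere.

We cite four results.

**(F1)** [RS23, 1.6]. Let $G_1,G_2,\dots$ be hypergraphs whose hyperedges are tuples of at most three distinct vertices, labelled in a wqo. For some $i<j$ there are disjoint nonempty sets $B_v\subset V(G_j)$, for $v\in V(G_i)$, and an injection $\eta$ on hyperedges, such that:

* $\eta$ preserves lengths and does not decrease labels;
* if $v$ is the $a$-th vertex of $e$, then the $a$-th vertex of $\eta(e)$ lies in $B_v$;
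* each $B_v$ is connected, where two vertices are adjacent if they lie in a common hyperedge.

This gives a minor theorem for simple graphs with directed labelled edges. We may also distinguish pairwise nonadjacent vertices of degree three, each with a label and an order on its edges. They are then mapped to single distinguished vertices, with their edges in order. To see this, replace each by a triple. A triple can help to connect at most one set $B_v$, and none if it is an image of $\eta$.

**(F2)** (Whitney for the sphere; [RV, Moh, ST] in general). For each closed $\Sigma$ there is $\rho\ge3$ with the following property. If $H$ is a drawing in $\Sigma$ of face-width at least $\rho$, and is a subdivision of a simple 3-connected graph, then every drawing of the same graph in $\Sigma$ has the same facial cycles. Hence the isomorphism between the two drawings extends to a homeomorphism of $\Sigma$.

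Consequently, an abstract minor model of such an $H$ in any drawing in $\Sigma$ is a model, except that marked sides might not be preserved.

**(F3)** [MT, §5.5]. A cellular drawing of a simple graph in a closed surface other than the sphere is 3-connected with face-width at least three if and only if it is *polyhedral*. This means that all face boundaries are cycles, and any two meet in nothing, a vertex or an edge.

**(F4)** [GH]. A connected multigraph has a tree on its vertex set such that, for all distinct $x,y$, some edge of the tree path from $x$ to $y$ displays a minimum $x$–$y$ edge cut. The construction may start with any minimum cut between two vertices, and that cut is then displayed.

The next lemma is a form of the lemma on trees of [RS4, GGW].

**Lemma 5.** Suppose each element $x$ of a quasi-order $\mathcal X$ has an order $o(x)\in\{0,\dots,K\}$, a size in $\mathbb N$, and a set of children of smaller size. Assume:

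(a) $x_m\le x_0$ whenever each $x_{i+1}$ is a child of $x_i$ and $o(x_i)\ge o(x_0)=o(x_m)$ for all $i$;

(b) a subset of $\mathcal X$ is wqo whenever the set of children of its members is wqo.

Then $\mathcal X$ is wqo.

*Proof.* We prove the following by downward induction on $k$: if all members of $Y\subset\mathcal X$ have order at least $k$, and their children outside $Y$ form a wqo $S$, then $Y$ is wqo. The case $k=K+1$ is trivial, and $k=0$ gives the lemma. A subscript $k$ selects the elements of order exactly $k$.

Suppose $Y_k$ has a bad sequence. Choose one, $(x_i)$, minimizing the sizes successively. Let $R$ consist of the proper descendants of the $x_i$ reached by chains within $Y$.

Suppose $(y_n)$ is bad in $R_k$, with $y_n$ descending from $x_{f(n)}$. After dropping initial terms, $f(1)$ is the least value of $f$. By (a), the sequence $x_1,\dots,x_{f(1)-1},y_1,y_2,\dots$ is bad, contradicting minimality. So $R_k$ is wqo.

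By induction $R\setminus R_k$ is wqo. The children of the $x_i$ therefore lie in the wqo $R\cup S$, contradicting (b). Thus $Y_k$ is wqo, and by induction so is $Y\setminus Y_k$. ∎

A *$k$-disc* is a drawing in the unit disc with $k$ equally spaced roots. A *network* is a 2-disc whose roots $s,t$ are joined by a path. If the edges of $G$ are labelled by networks, obtain $G^\circ$ by replacing a thin lens around each edge by its label, positioned according to the frame.

**Lemma 6.**

(a) If $H\le G$, with labels being networks ordered by $\le$, then $H^\circ\le G^\circ$.

(b) If Theorem 1 holds for the closed surface obtained by capping the boundary circles of $\Sigma$, then it holds for $(\Sigma,Z)$.

*Proof.* (a) For a deleted edge, delete its network except the roots. For a contracted edge, keep only a path between the roots and contract it. For a surviving edge, perform the network's minor operations in its lens.

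(b) Add a root to each boundary circle that has none. Make the boundary arcs between roots into framed edges, each with its own new incomparable label. A model between the capped drawings maps each such edge to itself with its frame, so it maps each cap to itself. It therefore restricts to $\Sigma$. An adjustment in thin lenses along the boundary arcs makes it the identity on $\partial\Sigma$. ∎

## 3. Rerouting

The first lemma uses standard cylinder arguments; compare [RS6].

**Lemma 7.** Let a graph in an annulus have vertices $t_1,\dots,t_d$ on the inner boundary and $p_1,\dots,p_d$ on the outer boundary, in the same cyclic order. Suppose it contains:

* $M=d^2+3d+1$ disjoint noncontractible cycles in the interior;
* $d$ disjoint paths from the $t_a$ to the outermost cycle;
* $d$ disjoint paths from the $p_a$ to the innermost cycle;
* $d+1$ disjoint paths between the innermost and outermost cycles.

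Then there are disjoint paths joining $t_a$ to $p_a$ for all $a$.

*Proof.* Take the union of the cycles and the last $d+1$ paths, shortened to meet the two extreme cycles only at their ends. Pass to a smallest embedded minor that still has such a system of cycles and paths. By minimality, every vertex lies on both a cycle and a path, and every edge lies on exactly one of them. No path edge has both ends on one cycle, since we could reroute the cycle through it and delete the bypassed arc. So path edges join consecutive cycles.

Number the cycles outwards. Suppose some path has a *peak* $uvu'$, with $v$ on cycle $r$ and $u,u'$ on cycle $r-1$. Take $r$ least. The peak and an arc $A$ of cycle $r-1$ bound a disc between these two cycles. An inner vertex of $A$ would give a lower peak, so $A$ is an edge. Rerouting the path through $A$ lets us delete $uv$ and $vu'$, a contradiction. Hence the minor is a cylindrical grid with $M$ rings and $d+1$ columns.

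In the original graph, contract only the branch sets of the middle $d(d+1)+1$ rings. A set of fewer than $d$ vertices misses one of the $d$ inner rings. It also misses a column, and one of the given paths from the $t_a$ stopped at that ring. By Menger's theorem, the $t_a$ have disjoint paths to the first middle ring, running inside it. Likewise the $p_a$ have disjoint paths to the last middle ring, running outside it. Both systems preserve cyclic order.

Regard the paths as $d$ tokens on $d+1$ columns. On each middle ring we may move the token just behind the vacant column into that column. A configuration is determined by the vacant column and the token behind it, an element of $\mathbb Z_{d+1}\times\mathbb Z_d$. A move subtracts $(1,1)$, which generates this group. So every configuration is reached in fewer than $d(d+1)$ moves, and the two systems can be joined as required. ∎

A *gadget* of width $d\ge1$ and depth $N$ is the following graph, drawn concentrically in an oriented disc.

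* It has vertices $(r,a)$ for $1\le r\le N$ and $1\le a\le d$.
* *Ring* $r$ is the cycle $(r,1),\dots,(r,d)$, a loop or digon if $d\le2$. Ring $N$ bounds the disc, and its vertices are the *terminals*.
* *Column* $a$ consists of *spokes* directed from $(r,a)$ to $(r+1,a)$.
* A central vertex, the *pin*, is joined to $(1,a)$ for $a\le\min(d,3)$. The edge directed from the pin to $(1,1)$ is the *marker*.

When a gadget occurs in a drawing, nothing else enters its disc. Each terminal has exactly one further edge, its *leg*, whose other end is in no gadget. We always take $N\ge d^2+4d+8$.

**Lemma 8.** Let $\Sigma$ not be a sphere, and take a model of $X$ in $Y$, disregarding frames and labels. Let $J\subset X$ and $J'\subset Y$ be gadgets of the same width $d$ and depth $N$, with discs $\Delta,\Delta'$. Let $C_r\subset Y$ represent ring $r$ of $J$, and let $D_r$ be the closed disc it bounds. Assume:

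(i) the marker of $J$ is mapped to the marker of $J'$, preserving its direction and the local orientations given by the gadgets.

Then $\Delta'\subset D_N$. Assume further:

(ii) any spoke of $J$ mapped into $J'$ is mapped to the corresponding spoke, with its direction;

(iii) if $\Delta'\subset\operatorname{int}D_{d+2}$, then $Y$ has $d$ disjoint paths from the terminals of $J'$ to $C_N$, and also $d+1$ disjoint paths from $C_{d+8}$ to $C_N$.

Then the model can be changed to map $J$ and its legs identically onto $J'$ and its legs. This can be done simultaneously for disjoint gadgets of $X$. The only other change is that the trees at the outer ends of the legs grow.

*Proof.* We have $D_r\subset\operatorname{int}D_{r+1}$. Every face of $Y$ incident with a vertex of $\operatorname{int}D_r$ lies in $D_r$. The pin of $J'$ lies in $\operatorname{int}D_1$. By induction, ring $r$ of $J'$ and its inside lie in $D_r$. So $\Delta'\subset D_N$.

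Let $\Delta_1$ be a slightly larger disc around $\Delta$, whose boundary crosses each leg once. Then $E=\pi^{-1}(\Delta_1)$ is a disc containing $D_N$ in its interior. Subdivide the image of leg $a$ at the point $p_a$ where it crosses $\partial E$. By (i), the $p_a$ and the terminals $t_a$ of $J'$ occur in the same cyclic order.

It suffices to find disjoint $t_a$–$p_a$ paths in $Y\cap E$ that meet $\Delta'\cup\partial E$ only at their ends. Such paths cut the annulus $E\setminus\operatorname{int}\Delta'$ into discs. So there is a homeomorphism $E\to\Delta_1$ that agrees with $\pi$ on $\partial E$, takes $J'$ to $J$, and takes the paths to the half-legs. Use it in place of $\pi|_E$, and absorb the surplus edges along each leg into the tree at its outer end. The discs $E$ for different gadgets are disjoint, so these changes do not interfere.

Let $P_a$ be the path in the model that starts with the image of the first spoke of column $a$, follows that column, and ends at $p_a$. The $P_a$ are disjoint.

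*Case 1: all $d$ first spokes are mapped into $J'$.* By (ii), $P_a$ starts with $(1,a),(2,a)$. Once the paths occupy all vertices of rings $1,\dots,r$ of $J'$, with $r<N$, each must continue along a spoke. Hence $P_a$ follows column $a$ to $t_a$, and its remainder is the required path.

*Case 2: some first spoke is mapped outside $J'$.* Its image lies in $D_2$. Since a curve bounds at most one disc, no $C_r$ with $r\ge2$ lies in $\Delta'$. Each such cycle that meets $\Delta'$ therefore contains a terminal. So one of $C_2,\dots,C_{d+2}$ misses $\Delta'$, which gives $\Delta'\subset\operatorname{int}D_{d+2}$. Apply Lemma 7 in $E\setminus\operatorname{int}\Delta'$, using the cycles $C_{d+8},\dots,C_N$, the paths from (iii), and final segments of the $P_a$. ∎

## 4. Drawings with a unique embedding

**Proposition 9.** Let $\Sigma$ be closed, let $\rho$ be as in (F2), and let $Q$ be a wqo. The simple 3-connected $Q$-drawings in $\Sigma$ of face-width at least $\rho$ are wqo.

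*Proof.* Suppose first that $\Sigma$ is orientable, and orient it. Record in each label whether the marked side is the left side. By (F1) and (F2), the drawings are wqo by models that need not preserve sides. Every infinite sequence thus contains an increasing triple. One of the two models, or their composite, preserves the orientation of $\Sigma$. That model preserves frames.

Now let $\Sigma$ be non-orientable.

**Step 1: thickening.** Define $X(G)$ as follows. Replace the middle of each edge $e$ by a gadget $J_e$ of width six and fixed depth $N$. Legs 1 and 4 go to the tail and head of $e$, and terminals 2 and 3 lie on the marked side. In each corner of $G$, place a new vertex and join it to the nearest free terminal of each of the two adjacent gadgets. That terminal is 2 or 6 at a tail, and 3 or 5 at a head.

Call the vertices of $G$ and the corner vertices *nodes*. The *base* of a node is the vertex of $G$ at which it sits. We regard $G$ as drawn within $X(G)$, each edge following leg 1, column 1, half of ring 1, column 4 and leg 4.

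Besides the faces inside gadgets, $X(G)$ has one face for each face of $G$ and one *corner face* for each corner. A node and its base lie on a common corner face. The drawing $G$ is polyhedral, and inspection of these faces shows that $X(G)$ is polyhedral once the corner vertices are suppressed. Its face-width is at least that of $G$. So (F2) applies to $X(G)$.

The *bypass* of $J_e$ at the tail is the path
$$(N,2),\ (N-1,2),\ (N-1,1),\ (N-1,6),\ (N,6).$$
The bypass at the head is defined likewise with columns 3, 4, 5. The bypasses at a vertex $v$, joined through the corner vertices, form a cycle $K_v$ bounding a disc around $v$. These discs are pairwise disjoint.

Distinguish the pin of $J_e$, order its three edges, and give it the label of $e$. Label each spoke by its position in the gadget. By (F1) and (F2), any infinite sequence contains $H$ and a later $G$ with a model of $X(H)$ in $X(G)$, disregarding sides. The pins define an injection $\eta:E(H)\to E(G)$ that does not decrease labels. Conditions (i) and (ii) of Lemma 8 hold for $J_e$ and $J_{\eta(e)}$.

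**Step 2: condition (iii).** Write $\eta(e)=st$, and let $u\ne s$ be a neighbour of $t$. Choose three other edges $e_1,e_2,e_3$ of $H$. As $G$ is simple, we can choose distinct ends $s_i$ of the edges $\eta(e_i)$. By the first assertion of Lemma 8, the gadgets $J_{\eta(e_i)}$ lie outside the disc $D_N$ belonging to $e$.

The graph $G$ has three disjoint paths from $\{s,t,u\}$ to $\{s_1,s_2,s_3\}$. Prolong or shorten each so that it ends on reaching the corresponding gadget $J_{\eta(e_i)}$. Prolong those from $s$ and $t$ backwards to $J_{\eta(e)}$.

Each of the latter two paths has a parallel path on each side in $X(G)$. The parallel paths follow arcs of the cycles $K_v$, and the outer ring edges 23 and 56 of the gadgets traversed. In total we obtain seven disjoint paths ending outside $D_N$. Six start at the terminals of $J_{\eta(e)}$. The seventh starts at $u$, which is within distance six of that gadget. If the gadget lies in $\operatorname{int}D_8$, all seven start inside $D_{14}$. This proves (iii).

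By Lemma 8, we may now assume that every $J_e$, with its legs, is mapped identically onto $J_{\eta(e)}$.

**Step 3: projection to $G$.** For $v\in V(H)$, let $O_v$ be the closed disc bounded by the cycle representing $K_v$. These discs are disjoint, and $B_v\subset\operatorname{int}O_v$. Let $A_v$ be the set of bases of the nodes in $B_v$. Every face incident with a vertex of $B_v$ lies in $O_v$, so $A_v\subset O_v$. Hence the sets $A_v$ are disjoint.

Call $f\in E(G)$ a *$v$-edge* if $B_v$ passes through $J_f$ between nodes with different bases. No $v$-edge is an image of $\eta$, and the $v$-edges connect $A_v$. If $v$ is the tail or head of $e$, then $A_v$ contains the corresponding end of $\eta(e)$. Spanning trees of $v$-edges therefore give an abstract model of $H$ in $G$ that respects directions and labels. By (F2), it remains only to check marked sides.

**Step 4: sides.** Let $F$ be the face of $H$ on the marked side of $e$. Let $C\subset G$ and $C'\subset X(G)$ represent $\partial F$ in the two models. Choose a point $y$ in the face of $J_{\eta(e)}$ between columns 5, 6 and rings $N-1,N$. This point is on the unmarked side of $\eta(e)$. It lies in no $O_v$, and not in the disc bounded by $C'$.

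The cycles $C$ and $C'$ use the same images of edges. Between these, $C$ follows $v$-edges and $C'$ follows $B_v$. Each $v$-edge $f$ is homotopic, with fixed ends, to a path in $O_v$: go from one base to a node of $B_v$ in a corner face, follow $B_v$ through $J_f$, and go to the other base in a corner face. The homotopy takes place in the disc formed by $J_f$ and its four corner faces, which avoids $y$.

Since each $O_v$ is a disc avoiding $y$, the cycles $C$ and $C'$ are homotopic in $\Sigma\setminus\{y\}$. Hence $C$ bounds a disc avoiding $y$. This is the unique disc bounded by $C$, so it corresponds to $F$, and it lies on the marked side of $\eta(e)$. Thus $H\le G$. ∎

## 5. Proof of Theorem 1

**Proposition 10.** Theorem 1 holds for the sphere.

*Proof.* We apply Lemma 5 three times. The order is constant, and the size is the number of vertices plus edges. Condition (a) then just says that each child is a minor of its parent. Each step is proved for every wqo of labels.

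**Step 1: pure networks.** For a network $P$, let $P^+$ be the spherical drawing obtained by adding an edge $st$ outside the disc. Call $P$ *pure* if $P^+$ is loopless and 2-connected; a bundle of parallel edges counts as 2-connected.

We use the standard decomposition along 2-separations [Tu]. A pure network with more than one edge is $S^\circ$, where the edges of $S$ are labelled by smaller pure networks, and one of the following holds:

* $S$ consists of two edges in series;
* $S$ consists of two parallel edges, labelled by the first parallel part in the drawing and by the union of the others;
* $S^+$ is simple and 3-connected.

These labels are the children. Each edge $e$ of $S$ lies on an $s$–$t$ path. Contract the rest of that path and delete everything off it. For a suitable choice of frame on $e$, this exhibits its child as a minor of $P$. So (a) holds.

Suppose the children form a wqo. In the first two cases, and for single edges, there are only finitely many framed shapes, so the labelled networks form a wqo. In the third case, give the added edge a frame and a new incomparable label. Apply Proposition 9, and cut the sphere open along that edge. Lemma 6(a) now gives (b). So pure networks are wqo.

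**Step 2: connected 1-discs.** Let $P$ be a connected 1-disc with an edge. Let $B$ be the block containing the first edge-end in the linear order at the root; loops and bridges count as blocks. Then $P$ is obtained from $B$ by attaching a smaller connected 1-disc in each corner. These are the children. Each is a minor of $P$: contract a path in $B$ from its vertex to the root and delete the rest.

The possible $B$, with labels in any wqo, form a wqo of 1-discs. This is clear for loops. Otherwise, pull the other end of the first edge to the boundary. This makes $B$ a pure network, and a minor relation between such networks gives one between the 1-discs.

Assign each corner to an adjacent side of an edge. Then $P=B^\circ$, where each label is one edge with at most four children attached. These labels form a wqo if the children do. Lemma 6(a) gives (b).

**Step 3: 0-discs.** In a nonempty 0-disc $P$, pull a vertex of the outer face to the boundary. Its component becomes a connected 1-disc $C$. The contents of the faces of $C$ are smaller 0-discs. These are the children, and they are minors of $P$ by deletion. If $C$ is a single vertex, then $P$ is a vertex beside one child. Otherwise $P=C^\circ$, where each label is an edge with at most two children beside it. Step 2 and Lemma 6(a) give (b).

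Finally, removing a small disc from a face turns any spherical drawing into a 0-disc. ∎

By Lemma 6(b), all $Q$-labelled networks now form a wqo.

Call a drawing $G$ in a closed surface *reduced* if there is no closed disc $D$ such that $\partial D$ meets $G$ in exactly two points, both vertices, and $G\cap D$ is a network other than a single edge.

**Lemma 11.** If $\Sigma$ is closed and not a sphere, every reduced drawing $G$ of face-width at least three is simple and 3-connected.

*Proof.* Every simple closed curve meeting $G$ at most twice bounds a disc. So does every cycle of length at most two, since it can be pushed off its edges. We first show:

($*$) If the boundary of a closed disc $D$ meets $G$ in nothing or in a single vertex, then $\operatorname{int}D$ misses $G$.

Take a counterexample containing as many vertices and edges as possible. We have $G\not\subset D$, because the face-width is positive.

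Suppose no edge outside $D$ has an end on $\partial D$. Enlarge $D$ slightly, and extend it through the surrounding face to a new vertex. This contradicts maximality.

So $\partial D$ contains a vertex $s$ with an edge outside $D$. Let $e$ be the first such edge in the rotation after $D$. If $e$ is not a loop, merge $D$ with a thin lens around $e$; the resulting disc shows that $G$ is not reduced. If $e$ is a loop, slightly enlarge the disc it bounds, away from $s$. This disc either contains $D$ or can be merged with $D$ across their common corner. Both cases contradict maximality. This proves ($*$).

By ($*$), all faces are discs, and there are no loops or vertices of degree at most one. Parallel edges would bound a disc whose slight enlargement contradicts reducedness. No face has two corners at one vertex, since a curve joining them would contradict ($*$). So face boundaries are cycles.

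Suppose two faces share vertices $s,t$. A simple closed curve through these faces and vertices bounds a disc $D$ containing an edge at $s$. If $G\cap D$ had no $s$–$t$ path, an arc across $D$ avoiding $G$ would produce a disc violating ($*$). So $G\cap D$ is a single edge $st$, which lies on both faces. If the faces shared three vertices, both would be bounded by the same triangle, and $\Sigma$ would be a sphere. Hence $G$ is polyhedral, and (F3) applies. ∎

**Proof of Theorem 1.** By Lemma 6(b) it suffices to treat closed surfaces. We induct on Euler genus, cutting along short curves as in [RS8]. The sphere is Proposition 10.

Let $G_1,G_2,\dots$ be $Q$-drawings in another closed surface $\Sigma$. Regard each edge as labelled by a one-edge network. Whenever a disc $D$ shows that the current drawing $G$ is not reduced, replace its contents by one framed edge labelled $(G\cap D)^\circ$. This decreases the number of vertices plus edges. So $G_i=R_i^\circ$ for reduced drawings $R_i$ labelled in the wqo of networks. By Lemma 6(a), it suffices to find $i<j$ with $R_i\le R_j$.

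If infinitely many $R_i$ have face-width at least $\rho$, apply Lemma 11 and Proposition 9.

Otherwise, infinitely many $R_i$ admit a noncontractible simple closed curve meeting them in fewer than $\rho$ points, all vertices. There are finitely many such marked curves up to homeomorphism. So we may assume that the curve and its marked points are the same for all $i$.

Cut along the curve, making the copies of the marked points roots. Each of the one or two resulting surfaces has smaller Euler genus after capping. By induction and Lemma 6(b), there are $i<j$ with models on all components. These models fix the boundary pointwise, so they glue to a model of $R_i$ in $R_j$. ∎

## 6. The corollaries

**Proof of Corollary 2.** Suppose $\Gamma$ has finite index. By Theorem 1, pass to a chain $G_1\le G_2\le\cdots$. Choose mapping classes $h_i$ such that $h_i(G_i)$ is obtained from $G_{i+1}$ by deletions, contractions and isotopy. Put $g_i=h_{i-1}\cdots h_1$. For some $i<j$ we have $\Gamma g_i=\Gamma g_j$. Then $g_jg_i^{-1}\in\Gamma$ shows that $G_i\le_\Gamma G_j$.

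Conversely, the stabilizer $S$ of the isotopy class of a triangulation $T$ is finite. If $\Gamma$ has infinite index, there are infinitely many double cosets $\Gamma gS$. The corresponding drawings $g(T)$ have equal size and are pairwise inequivalent under $\Gamma$. They form an infinite antichain. ∎

**Proof of Corollary 3.** By Higman's lemma it suffices to treat connected ribbon graphs. Write each as a partial dual $M^A$, where $M$ is a cellular drawing in one of finitely many closed surfaces. Label the edges by membership in $A$, and apply Theorem 1. The ribbon graphs $(M\setminus e)^{A-e}$ and $(M/e)^{A-e}$ are, in some order, $M^A\setminus e$ and $M^A/e$ [Mof]. So the labelled minor relation gives a ribbon minor relation between the partial duals. ∎

## 7. Embedded immersions

We also use $\trianglelefteq$ for $k$-discs whose roots have degree one, with isotopies fixing the boundary. Two elementary facts are needed.

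**(L1)** Deletions and lifts can replace a small disc around a vertex by any crossing-free arrangement of chords and at most one star, provided that no vertex-free closed curve results. Delete the unused edges, and repeatedly lift a chord that cuts off an empty part of the disc.

**(L2)** In an acyclic directed drawing, lifts of an incoming edge with an outgoing edge can make every vertex a source, a sink or isolated. Indeed, a vertex with edges of both kinds has a consecutive pair of opposite kinds, and lifting this pair preserves acyclicity. We apply this to systems of edge-disjoint paths after discarding directed cycles; compare the path swaps of [LM].

Let $\lambda(x,y)$ denote edge-connectivity, and let $\delta(U)$ be the number of edges leaving a vertex set $U$. Recall that $\lambda(x,z)\ge\min\{\lambda(x,y),\lambda(y,z)\}$.

**Lemma 12.** For every plane graph $H$ there is $K\ge2$ such that $H\trianglelefteq G$ whenever the plane graph $G$ has $K$ vertices with pairwise edge-connectivity at least $K$.

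*Proof.* Let $H$ have $n\ge1$ vertices, and draw it in a disc. Join its vertices to the boundary by disjoint arcs transverse to the edges. Thin neighbourhoods of these arcs cut the disc into $n$ outer discs and a central disc. Each outer disc contains a star and chords, and the central disc contains only chords. Choose $b\ge1$ so that $H$ crosses each interface at most $b$ times. Put $K=n^2b+1$.

Choose $w,u_1,\dots,u_n$ among the given vertices of $G$. By the max-flow min-cut theorem, there is an edge-disjoint system with $nb$ paths from $w$ to each $u_i$. By (L2), we reduce $G$ to a drawing consisting of $nb$ parallel edges from $w$ to each $u_i$.

The edges to $u_i$ divide the plane into $nb$ regions. At most $n$ of these are unbounded or contain another $u_j$. So we can keep $b$ consecutive edges with empty digons between them. Doing this for every $i$ gives a star with $n$ bundles of $b$ edges. Applying (L1) at $w$ and the $u_i$ reproduces the central and outer discs of $H$. ∎

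Suppose $G_1,G_2,\dots$ is a bad sequence of plane graphs. Take $K$ from Lemma 12 for $G_1$. Then no later graph has $K$ vertices with pairwise edge-connectivity at least $K$. Fix this $K$.

For a $k$-disc $P$, now let $P^+$ be the graph obtained by identifying its roots to one vertex $\infty$; if $k=0$, put $P^+=P$. A *piece* of order $k<K$ is a $k$-disc with roots of degree one and at least one other vertex, such that in $P^+$:

* **(P1)** if $k>0$, some non-root vertex $u$ has $\lambda(u,\infty)=k$;
* **(P2)** no $K$ non-root vertices have pairwise edge-connectivity at least $K$.

The nonempty graphs among $G_2,G_3,\dots$ are pieces of order zero. So Theorem 4 follows from the next proposition.

**Proposition 13.** Pieces are wqo by $\trianglelefteq$, where only pieces of equal order are compared.

*Proof.* Write $P\preceq P'$ if some rotation of $P$ preserving the root set is an embedded immersion of $P'$. A set that is wqo by $\preceq$ is wqo by $\trianglelefteq$: along an infinite chain, two of the accumulated rotations agree modulo $k$. We apply Lemma 5 to $\preceq$, with size the number of non-root vertices.

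**Children.** Let $P$ have order $k$. We first choose a vertex $w=w_P$.

* If $k>0$, let $P^0$ be the component of $\infty$ in $P^+$. By (P1) and (F4), it has a Gomory–Hu tree in which $\infty$ is a leaf. Let $w$ be its neighbour in the tree. Then $\lambda(w,\infty)=k$.
* If $k=0$, let $w$ be a vertex on the outer face, and let $P^0$ be its component.

Put $W=\{w\}\cup\{u:\lambda(u,w)\ge K\}$. By (P2), $|W|<K$. Call $U\subset V(P^0)\setminus\{w,\infty\}$ *tight* if
$$\delta(U)=\lambda(u,w)<K$$
for some $u\in U$, its *witness*. Tight sets avoid $W$. By the choice of $w$, every vertex of $P^0$ outside $W\cup\{\infty\}$ is the witness of a tight set.

These vertices can be partitioned into tight sets. Suppose some disjoint tight sets have been chosen, and $T$ is tight with an uncovered witness. For each chosen $U$, replace $T$ by $T\cup U$ if $T$ contains the witness of $U$, and by $T\setminus U$ otherwise. The set $T$ stays tight with the same witness, because
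$$\delta(T\cup U)+\delta(T\cap U)\le\delta(T)+\delta(U),$$
$$\delta(T\setminus U)+\delta(U\setminus T)\le\delta(T)+\delta(U).$$
Then add $T$ and discard the chosen sets it contains.

Choose such a partition with the fewest parts. It has the following property:

($**$) If a union $U$ of parts contains the part $U_0$, then $\delta(U)\ge\delta(U_0)$, with equality only if $U=U_0$.

Indeed, $U$ separates the witness of $U_0$ from $w$, and equality would make $U$ tight.

Both sides of a minimum cut in $P^0$ are connected. So for each part $U$, the rest of $P^0$ and the boundary circle lie in one face of $P[U]$. Fill in the other faces and take a thin neighbourhood. This gives disjoint discs, each containing a $\delta(U)$-disc. Enclose the remaining components, other than $P^0$, in disjoint discs of order zero. The contents of all these discs are the children of $P$. They omit $w$, so they are smaller.

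Let $R$ be the child belonging to $U$. There are $\delta(U)$ edge-disjoint paths from the witness to $w$, and each uses exactly one edge leaving $U$. Their initial parts give (P1) for $R$. Their final parts let us replace passages through $\infty$ in $R^+$ by passages through $w$. Hence
$$\lambda_{R^+}(x,y)\le\lambda_{P^+}(x,y)\quad\text{for non-root }x,y\in R,\qquad \lambda_{P^+}(w_R,w_P)\ge o(R).\tag{1}$$
The first inequality gives (P2). Children of order zero are subgraphs of $P$, so they satisfy (P2) too. Thus all children are pieces.

**Condition (a).** Let $P_0,\dots,P_m$ be a chain as in Lemma 5, with $o(P_0)=o(P_m)=k$. If $k=0$, use deletions. Otherwise (1) gives $\lambda(w_{P_m},\infty)\ge k$ in $P_0^+$. Each of the resulting $k$ edge-disjoint paths leaves the disc of $P_m$ exactly once. By (L2), their portions outside that disc can be lifted to $k$ disjoint arcs across the surrounding annulus. Hence $P_m\preceq P_0$.

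**Condition (b).** Take a sequence of pieces whose children form a wqo, hence a wqo under $\trianglelefteq$. We may assume that the order and $|W|$ are constant. Number the vertices of $W$ in each piece.

Call an edge of $P$ a *link* if it is not contained in the disc of a child. Build a drawing $X(P)$ as follows.

* Replace each child of order $d\ge1$ by a gadget of width $d$, with terminals at its roots. Label the marker by the child, and frame it according to the orientation of the gadget. Use one sufficiently large depth $N>K$ throughout.
* Label each spoke by its width and position.
* Replace each child of order zero by an isolated framed edge labelled by that child.
* Subdivide each link twice.
* Label each vertex of $W$, and all its incident edges, by its number. Direct these edges away from it.

Everything else gets a blank label, and unspecified frames are arbitrary.

By Theorem 1, there is a model of $X(P)$ in $Y=X(P')$ for some piece $P$ and a later piece $P'$. The tree of each vertex of $W(P)$ can be trimmed to the corresponding single vertex of $W(P')$, since all the relevant edges attach there. The markers pair each gadget $J$ of $X(P)$ with a gadget $J'$ of $Y$ of the same width $d$. Conditions (i) and (ii) of Lemma 8 hold.

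Suppose (iii) fails. Then $J'$ lies in $\operatorname{int}D_{d+2}$, and Menger's theorem gives a vertex set $S\subset D_N$ such that either

1. $|S|<d$ and $S$ separates the terminals of $J'$ from $C_N$; or
2. $|S|\le d$ and $S$ separates $C_{d+8}$ from $C_N$.

The roots and the vertices of $W(P')$ lie outside $D_N$. Call a vertex *outer* if it is joined to one of them in $Y-S$. No vertex of $J'$ is outer. In case 2, no vertex of $C_{d+8}$ is outer.

Every gadget has a ring missing $S$. Let $\mathcal U$ be the set of gadgets having no ring of outer vertices. Then $J'\in\mathcal U$.

For each link $f$, let $L_f$ be its subdivided path, prolonged by a whole column at each end that lies in a gadget. These paths are disjoint outside $W(P')$. If $f$ has exactly one end in a gadget of $\mathcal U$, then $L_f$ contains both outer and non-outer vertices, so it meets $S$. Hence at most $|S|$ links leave $\mathcal U$.

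By ($**$), we are in case 2 and $\mathcal U=\{J'\}$. Moreover, all of $S$ lies on the $d$ paths $L_f$ with $f$ incident with $J'$.

The cycle $C_{d+8}$ surrounds $J'$ and is disjoint from it. It cannot lie within one gadget, so it traverses a link $f$ not incident with $J'$. The path $L_f$ avoids $S$ and contains an outer vertex. So $C_{d+8}$ contains an outer vertex, a contradiction. This proves (iii).

By Lemma 8, we may assume that all gadgets are mapped identically. The links of $P$ are then represented by internally disjoint paths with the correct ends. Their interiors avoid $W(P')$ and the image gadgets, and they cross the other gadgets in disjoint arcs.

Now return to $P'$. In each image child, perform the immersion given by the labels. Every other child of positive order reduces to a star by (P1) and (L2), and then to the required arcs by (L1). Delete everything unused. The result is $P$, so $P\trianglelefteq P'$.

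Thus (b) holds, and Lemma 5 completes the proof of the proposition and of Theorem 4. ∎

## References

* [CKK] D. Cavallaro, K. Kawarabayashi, S. Kreutzer, *Well-quasi-ordering Eulerian digraphs embeddable in surfaces by strong immersion*, arXiv:2509.26260.
* [De] Q. Deng, *Excluded minors for pseudo-orientable ribbon graphs*, arXiv:2612.07362.
* [GGW] J. Geelen, A. Gerards, G. Whittle, *Branch-width and well-quasi-ordering in matroids and graphs*, J. Combin. Theory B 84 (2002), 270–290.
* [GH] R. Gomory, T. C. Hu, *Multi-terminal network flows*, J. SIAM 9 (1961), 551–570.
* [LM] C. Lunel, C. Maria, *Well-quasi-orders on embedded planar graphs*, arXiv:2512.04074.
* [MMS] C. Medina, B. Mohar, G. Salazar, *Well-quasi-order of plane minors and an application to link diagrams*, arXiv:1905.01830.
* [Mof] I. Moffatt, *Excluded minors and the ribbon graphs of knots*, J. Graph Theory 81 (2016), 329–341.
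* [Moh] B. Mohar, *Uniqueness and minimality of large face-width embeddings of graphs*, Combinatorica 15 (1995), 541–556.
* [MT] B. Mohar, C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.
* [RS4], [RS6], [RS8], [RS20], [RS23] N. Robertson, P. Seymour, *Graph Minors IV, VI, VIII, XX, XXIII*, J. Combin. Theory B 48 (1990), 41 (1986), 48 (1990), 92 (2004), 100 (2010).
* [RV] N. Robertson, R. Vitray, *Representativity of surface embeddings*, in *Paths, Flows, and VLSI-Layout*, Springer, 1990, 293–328.
* [ST] P. Seymour, R. Thomas, *Uniqueness of highly representative surface embeddings*, J. Graph Theory 23 (1996), 337–349.
* [Tu] W. T. Tutte, *Connectivity in Graphs*, University of Toronto Press, 1966.
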